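\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}

\title[Sufficient conditions for rigidity in matrix spaces]{Laman-type counts and a sharp Lov\'asz--Yemini theorem for unitarily invariant matrix norms}
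\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combinatorial conditions are given which guarantee rigidity in the spaces of real and of real symmetric $n\times n$ matrices, for every $n\ge3$. They apply to the trace, spectral and Ky Fan norms, to the Schatten norms whose exponent is not an even integer, and to a typical unitarily invariant norm. The necessary $(k,l)$-sparsity count of Kitson and Levene is shown to be sufficient once the bound on non-spanning subgraphs is lowered by $\lfloor n/2\rfloor$ edges. It is also shown that every $2l$-connected graph is rigid, and that this connectivity is best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Place the vertices of a graph in a normed space and regard its edges as bars of fixed length. The basic problem of combinatorial rigidity is to recognise, from the graph alone, whether this can be done so that the resulting framework is rigid. In the Euclidean plane the answer is an edge count, due to Pollaczek-Geiringer \cite{pg} and Laman \cite{laman}. Lov\'asz and Yemini \cite{ly} deduced that $6$-connected graphs are rigid in the plane, and their conjecture for higher dimensions was proved by Vill\'anyi \cite{vil}. For non-Euclidean norms the planar problem was solved by Dewar \cite{dewar}; see \cite{dkn} for partial results on $\ell_q$ spaces of higher dimension.

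Kitson and Levene \cite{kl} began the study of this problem for unitarily invariant matrix norms. They proved that minimally rigid graphs are $(k,l)$-tight, where $k$ is the dimension of the matrix space and $l$ is that of its isometry group. In the converse direction they treated the trace norm on $2\times2$ symmetric and hermitian matrices, which is a product norm, and this line was continued by Dewar and Kitson \cite{dk}. That product structure is special to the $2\times 2$ case, and we know of no published sufficient condition for larger matrices. In this article we obtain such conditions for the space $\cM_n(\bR)$ of real matrices and the space $\cH_n(\bR)$ of real symmetric matrices, for all $n\ge 3$.

In Section~\ref{sec:branched} we introduce the branched norms, a class containing the trace norm, the spectral norm, the Ky Fan norms and the Schatten norms whose exponent is not an even integer. A monodromy argument shows that they all have the same independent graphs, and that these are governed by $n$ polynomial invariants (Theorem~\ref{thm:universal}). Section~\ref{sec:hadamard} supplies an algebraic tool concerning coordinatewise products.

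In Section~\ref{sec:decomp} we prove the main result (Theorem~\ref{thm:main}). If $d_1,\dots,d_n$ are the degrees of the invariants, then an edge-disjoint union of spanning $(d_j,2d_j-1)$-tight graphs, one for each $j$, is minimally rigid. The spanning tree and the Laman graph which appear in \cite{kl} for $\cH_2(\bR)$ are the first two terms of this sequence.

In Section~\ref{sec:applications} we draw two main consequences. The first is a near converse to the count in \cite{kl}. That count says that a minimally rigid graph has $k(|V|-2)+n$ edges and that any $m\ge2$ vertices span at most $k(m-2)+n$ edges. We show that a graph with $k(|V|-2)+n$ edges is minimally rigid provided that any $m$ vertices, $2\le m<|V|$, span at most
\[
k(m-2)+\lceil n/2\rceil
\]
edges (Theorem~\ref{thm:count}). The second is an exact analogue of the Lov\'asz--Yemini theorem (Theorem~\ref{thm:ly}). Every $2n^2$-connected graph is rigid in $\cH_n(\bR)$, every $(4n^2-2n)$-connected graph is rigid in $\cM_n(\bR)$, and neither number can be lowered. These thresholds are linear in the dimension $k$, whereas the threshold for the Frobenius norm is $k(k+1)$.

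We do not obtain a complete characterisation, since a gap of $\lfloor n/2\rfloor$ edges remains between the two counts. For $\cH_n(\bR)$ some gap is unavoidable, and for $\cH_3(\bR)$ our constant is optimal (Example~\ref{ex:triangle}). Complex matrix spaces and even Schatten exponents are not treated.

\subsection{Preliminaries}
Throughout, $n\ge3$ and $X$ is either $\cH_n(\bR)$ or $\cM_n(\bR)$. A unitarily invariant norm is obtained by applying a symmetric norm on $\bR^n$, its \emph{gauge}, to the singular values of a matrix. We attach to $X$ the numbers in Table~\ref{table}. In both cases
\[
k=\dim X=\sum_{j=1}^n d_j,\qquad l=2k-n=\sum_{j=1}^n(2d_j-1).
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
$X$ & $k$ & $l$ & $d_1,\dots,d_n$\\ \hline
$\cH_n(\bR)$ & $\frac12n(n+1)$ & $n^2$ & $1,2,\dots,n$\\ \hline
$\cM_n(\bR)$ & $n^2$ & $2n^2-n$ & $2,4,\dots,2n-2,\ n$\\ \hline
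\end{tabular}
\medskip
\caption{The counts and degrees attached to $X$.}\label{table}
\end{table}

Graphs $G=(V,E)$ are finite and simple, with $V=\{1,\dots,|V|\}$ and $|V|\ge2$. If $p$ maps $V$ into a vector space and $e=vw$ with $v>w$, we write $p_e=p_v-p_w$. A placement $p\in X^V$ is \emph{well-positioned} if the norm is differentiable at each $p_e$. Writing $\varphi_e$ for the derivative there, the \emph{row} of $e$ is the functional $z\mapsto\varphi_e(z_e)$ on $X^V$. The common kernel of the rows is the space of \emph{infinitesimal flexes}. We call $G$ \emph{independent} if its rows are linearly independent at some well-positioned placement. We call $G$ \emph{rigid} if, at some well-positioned placement, every infinitesimal flex is induced by an infinitesimal rigid motion of $X$. A graph is \emph{minimally rigid} if it is rigid and ceases to be so when any edge is deleted.

Infinitesimal rigid motions are affine maps \cite{kl}. For every unitarily invariant norm they include the $l$-dimensional space $\mathcal T$ of maps $x\mapsto ax+xb+c$, where $a,b$ are skew-symmetric, $c\in X$, and $b=-a$ if $X=\cH_n(\bR)$.

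For $F\subseteq E$ let $V(F)$ be the set of endpoints of $F$. An edge set is \emph{$(a,b)$-sparse} if $|F|\le a|V(F)|-b$ for each of its non-empty subsets $F$. The graph $G$ is \emph{$(a,b)$-tight} if $E$ is $(a,b)$-sparse and $|E|=a|V|-b$. The $(d,2d-1)$-sparse sets are the independent sets of a matroid with rank function
\begin{equation}\label{eq:rank}
r_d(F)=\min\sum_i\bigl(d(|V(F_i)|-2)+1\bigr),
\end{equation}
the minimum being over the partitions of $F$ into non-empty sets $F_i$. (See \cite[Chapter 48]{schrijver} or \cite[Section 2]{adt}.)

The following lemma contains the necessary count of \cite{kl} in the form that we need.

\begin{lemma}\label{lem:basic}
Let $H$ be a spanning subgraph of $G$ which is independent for some unitarily invariant norm on $X$.
\begin{enumerate}[(i)]
\item The rows of $H$ are independent at some well-positioned placement of $G$, which may be chosen outside any given proper algebraic subset of $X^V$.
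\item $E(H)$ is $(k,l)$-sparse.
\item If $|E(H)|=k|V|-l$, then $G$ is rigid, $H$ is minimally rigid, and every infinitesimal rigid motion for this norm belongs to $\mathcal T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A norm is differentiable almost everywhere, and its derivative is continuous on the set where it exists \cite[Theorem 25.5]{rock}. This gives (i). In particular we may suppose that any $k+1$ of the points $p_v$ are affinely independent.

Let $F\subseteq E(H)$ be non-empty and let $m=|V(F)|$. If $m>k$, then $\mathcal T$ induces an $l$-dimensional space of flexes on $V(F)$, so $|F|\le km-l$. If $2\le m\le k$, then $|F|\le\binom m2<km-l$; by convexity the last inequality need only be checked at $m=2$ and $m=k$. This proves (ii).

In (iii) it follows that $|V|>k$, so the flexes of $G$ and of $H$ are exactly those induced by $\mathcal T$. An affine map is determined by its values at the points $p_v$, so there are no other infinitesimal rigid motions. Consequently no graph on $V$ with fewer than $k|V|-l$ edges is rigid.
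\end{proof}

\section{Branched norms}\label{sec:branched}

The goal here is to replace the norm by polynomials. We will see that, for suitable norms, each edge may choose which invariant of $p_e$ it measures.

\begin{definition}
A unitarily invariant norm is \emph{branched} if its gauge is polyhedral, or if it is a Schatten $q$-norm with $1\le q<\infty$ and $q$ not an even integer.
\end{definition}

The trace, spectral and Ky Fan norms have polyhedral gauges.

\subsection{Spectral invariants}
Let $X_\bC$ be the complexification of $X$. For $X=\cH_n(\bR)$ let $f_j(x)$ be the sum of the principal $j\times j$ minors of $x$. For $X=\cM_n(\bR)$ let $f_j(x)$ be the sum of the squares of all $j\times j$ minors if $j<n$, and let $f_n=\det$. Thus $f_j$ has degree $d_j$.

\begin{definition}
Let $g_1,\dots,g_s$ be polynomials on a complex vector space $Y$. Disjoint edge sets $E_1,\dots,E_s$ are \emph{independent for $(g_1,\dots,g_s)$} if the functions
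\[
p\mapsto g_j(p_e),\qquad e\in E_j,\quad 1\le j\le s,
\]
have linearly independent differentials at some point of $Y^V$, and hence on a non-empty Zariski open set. A graph is \emph{spectrally independent} if its edge set is the disjoint union of sets $E_1,\dots,E_n$ which are independent for $(f_1,\dots,f_n)$.
\end{definition}

Let $\Omega\subset X_\bC$ consist of the invertible matrices $x$ such that $x$ (for $\cH_n(\bR)$) or $xx^{\mathsf T}$ (for $\cM_n(\bR)$) has distinct eigenvalues. This set is the complement of an algebraic hypersurface. Near a real diagonal matrix $x_0\in\Omega$ there are holomorphic functions $\lambda_1,\dots,\lambda_n$ with $\lambda_j(x_0)=(x_0)_{jj}$ which are, respectively, the eigenvalues of $x$ or square roots of the eigenvalues of $xx^{\mathsf T}$. They continue analytically along every path in $\Omega$ without vanishing, and each $f_j$ is a polynomial in them.

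\subsection{Monodromy}
A \emph{branch} of a germ at $x_0$ will mean a germ at $x_0$ obtained from it by continuation around a loop in $\Omega$.

\begin{lemma}\label{lem:branches}
For a branched norm there are a real diagonal matrix $x_0\in\Omega$, a number $q\ge1$ and a vector $c\in\bR^n$ with the following properties.
\begin{enumerate}[(i)]
\item The function $\psi=\sum_jc_j\lambda_j^q$ equals $\|\cdot\|^q$ on a neighbourhood of $x_0$ in $X$.
\item The linear span of the branches of $\psi$ contains $\lambda_1^q,\dots,\lambda_n^q$.
\end{enumerate}
The same holds at every positive multiple of $x_0$.
\end{lemma}

\begin{proof}
For a Schatten norm with $q\notin\bZ$, take $x_0$ positive and $c=(1,\dots,1)$. Let the $j$th diagonal entry wind once around $0$, with the other entries fixed and the matrix remaining in $\Omega$. This changes $\psi$ by $(e^{2\pi iq}-1)\lambda_j^q$, which gives (ii).

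In the remaining cases $q$ is an odd integer, with $q=1$ for a polyhedral gauge. Let $W$ be the group of coordinate permutations if $X=\cH_n(\bR)$, and the group generated by permutations and changes of two signs if $X=\cM_n(\bR)$. Given $\sigma\in W$, join $x_0$ to $\sigma x_0$ through complex diagonal matrices in $\Omega$. Then return to $x_0$ within its orbit under the connected group $SO(n)$, respectively $SO(n)\times SO(n)$. The $\lambda_j$ are constant on the second path. Hence this loop acts as $\sigma$ on $(\lambda_j)_j$ and, since $q$ is odd, also on $(\lambda_j^q)_j$. It is therefore enough to arrange (i) with a vector $c$ whose $W$-orbit spans $\bC^n$.

Choose $x_0$ with positive distinct entries and, in the polyhedral case, with the gauge linear near its diagonal. Then (i) holds with some $c\ne0$. For $\cM_n(\bR)$ we are done, since $W$ acts irreducibly when $n\ge3$. For $\cH_n(\bR)$, changing the sign of an entry of $x_0$ changes the sign of the corresponding entry of $c$. First make all $c_j\ge0$ and then, if they are all equal, change one sign. As $n\ge3$, the resulting vector is non-constant and has non-zero sum, so its permutations span $\bC^n$. The last statement follows from homogeneity.
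\end{proof}

\begin{lemma}\label{lem:pi}
Let $\Omega_G=\{p\in X_\bC^V: p_e\in\Omega\text{ for all }e\in E\}$. The maps $p\mapsto p_e$ induce a surjection $\pi_1(\Omega_G)\to\prod_{e\in E}\pi_1(\Omega)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image and fix $e\in E$. The set $\{p:p_e\in\Omega\}$ is the product of $\Omega$ and a vector space, and $\Omega_G$ is obtained from it by deleting a proper algebraic subset. So $\Gamma$ projects onto the factor indexed by $e$. It follows that the intersection $\Gamma_e$ of $\Gamma$ with this factor is a normal subgroup of the factor.

Let $y$ be a smooth point of the hypersurface $X_\bC\setminus\Omega$. Since $G$ is simple, for each edge $e'\ne e$ the map $p\mapsto p_{e'}$ is surjective on the affine space $\{p:p_e=y\}$. Hence this space contains a point $p$ with $p_{e'}\in\Omega$ for all $e'\neq e$. Take a small complex disc centred at $p$ whose $e$-component is transverse to the hypersurface. Its boundary gives a meridian in the factor $e$ and a null-homotopic loop in every other factor. Thus $\Gamma_e$ contains a meridian of each irreducible component of the hypersurface. Such meridians normally generate $\pi_1(\Omega)$, so $\Gamma_e$ is the whole factor.
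\end{proof}

\subsection{A characterisation of independence}

\begin{theorem}\label{thm:universal}
The following statements about a graph $G$ are equivalent.
\begin{enumerate}[(i)]
\item $G$ is independent for some unitarily invariant norm on $X$.
\item $G$ is spectrally independent.
\item $G$ is independent for every branched norm on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:basic} we may assume that every $p_e$ lies in $\Omega$. The orbit of $p_e$ under $SO(n)$, respectively $SO(n)\times SO(n)$, contains a diagonal matrix. There the tangent space to the orbit consists of all matrices in $X$ with zero diagonal, so it has codimension $n$. It is annihilated by $\dd f_1,\dots,\dd f_n$. These are independent, because the Jacobian of $f_1,\dots,f_n$ on diagonal matrices is a non-zero multiple of $\prod_{i<j}(\lambda_i-\lambda_j)$, respectively $\prod_{i<j}(\lambda_i^2-\lambda_j^2)$. The norm is constant on the orbit, so $\varphi_e$ is a linear combination of the $\dd f_j(p_e)$. Expanding the exterior product of the rows gives a non-zero term, which is the required partition of $E$.

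(ii)$\Rightarrow$(iii). Take $x_0,q,\psi$ from Lemma~\ref{lem:branches} and put $p^0_v=vx_0$. Each $p^0_e$ is a positive multiple of $x_0$, so all real placements near $p^0$ are well-positioned. Suppose that $G$ is not independent. Then the holomorphic form
\begin{equation}\label{eq:wedge}
\bigwedge_{e\in E}\dd\bigl(\psi_e(p_e)\bigr),
\end{equation}
with $\psi_e=\psi$ for all $e$, vanishes at the real points near $p^0$ and hence identically near $p^0$. By analytic continuation and Lemma~\ref{lem:pi}, it also vanishes when the $\psi_e$ are arbitrary branches of $\psi$, chosen separately for each edge. By multilinearity it vanishes whenever each $\psi_e$ is one of the $\lambda_j^q$. Each $\dd f_i$ is a combination of the $\dd(\lambda_j^q)$ with holomorphic coefficients. Hence \eqref{eq:wedge} vanishes whenever each $\psi_e$ is one of the $f_i$, contrary to (ii).

The implication (iii)$\Rightarrow$(i) is clear.
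\end{proof}

\section{Hadamard powers of a linear space}\label{sec:hadamard}

This section is purely algebraic. Let $E$ be a finite set and let $L\subseteq\bC^E$ be a linear subspace which lies in no coordinate hyperplane. For $F\subseteq E$ let $L_F$ be the projection of $L$ to $\bC^F$, and put $r(F)=\dim L_F$. If $x\in L$ has no zero coordinate, put
\[
L/x=\{(y_e/x_e)_{e\in E}:y\in L\}.
\]
Call $F$ \emph{$d$-free} if $L/x^1+\dots+L/x^d$ projects onto $\bC^F$ for some, and hence for generic, $x^1,\dots,x^d\in L$. Equivalently, the coordinatewise (or Hadamard) products of $d$ vectors of $L_F$ are dense in $\bC^F$.

\begin{proposition}\label{prop:hadamard}
If $|F|\le d(r(F)-1)+1$ for every non-empty $F\subseteq E$, then $E$ is $d$-free.
\end{proposition}

For $d=2$ this is a case of a theorem of Bernstein \cite{bern}. His conjectured extension to $d$ arbitrary linear spaces was disproved by Antolini, Dewar and Tanigawa \cite{adt}, and the proof below depends on the factors being equal. It draws on two known ideas. Non-isolated critical points of a product of powers of linear forms force linear relations among the exponents (compare \cite{cdfv}), and a defect in dimension may be accounted for by a subtorus (compare \cite{dry}).

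\subsection{Differentials and valuations}
All fields below contain $\bC$. Differentials and transcendence degrees are taken over $\bC$, and valuations are trivial on $\bC$. We use two standard facts about characteristic zero. Elements are algebraically independent exactly when their differentials are linearly independent. Moreover, linear independence of differentials is unaffected by extending the field.

Fix $e_0\in E$. Let $K$ be the function field of the affine space $\{x\in L:x_{e_0}=1\}$, and let $x\in K^E$ now denote its generic point. For a vector $w$ over any extension of $K$ we have
\begin{equation}\label{eq:perp}
w\perp L/x\quad\Longleftrightarrow\quad\sum_ew_e=0\ \text{ and }\ \sum_ew_e\frac{\dd x_e}{x_e}=0.
\end{equation}
Indeed, over that field $L$ is spanned by $x$ and the directions of the affine space.

Let $\nu$ be a discrete valuation on an extension of $K$, with uniformiser $\pi$ and residue field $\kappa$. Residues are denoted by a bar. Put $\rho_e=\nu(x_e)$, and let $\xi_e\in\kappa^*$ be the residue of $\pi^{-\rho_e}x_e$. Let $E_1,\dots,E_t$ be the level sets of $\rho$, in decreasing order of its value. Let $L_a$ be the projection to $\bC^{E_a}$ of
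\[
\{y\in L:y=0\text{ on }E_1\cup\dots\cup E_{a-1}\}.
\]
Then $L_1=L_{E_1}$ and $\sum_a\dim L_a=r(E)$.

\begin{lemma}\label{lem:initial}
For each $a$ the following hold.
\begin{enumerate}[(i)]
\item $\xi|_{E_a}\in L_a\otimes\kappa$.
\item If $w\perp L/x$ and $\nu(w_e)\ge0$ for all $e$, then $\sum_{e\in E_a}\bar w_ey_e/\xi_e=0$ for all $y\in L_a\otimes\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the value of $\rho$ on $E_a$. A linear form vanishing on $L_a$ extends to a form which vanishes on $L$ and is supported on $E_1\cup\dots\cup E_a$. Evaluating it at $\pi^{-b}x$ and taking residues gives (i). For (ii) we may take $y\in L_a$. Lift it to a vector of $L$ vanishing on $E_1\cup\dots\cup E_{a-1}$, and take residues in $\pi^b\sum_ew_ey_e/x_e=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hadamard}}
Take a counterexample with $|E|$ minimal, so that every proper subset of $E$ is $d$-free, and write $r=r(E)$. Let $K_1,\dots,K_d$ be algebraically independent copies of $K$, with generic points $x^1,\dots,x^d$ and compositum $\bK$. The space
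\[
S=\{w\in\bK^E:w\perp L/x^i\text{ for all }i\}
\]
is non-zero, and by minimality none of its non-zero vectors has a zero coordinate. So $S$ is spanned by a single vector $\omega$, which we normalise by $\omega_{e_0}=1$.

\emph{Step 1.} Put $z_e=\prod_ix^i_e$ and $Z=\bC(z_e:e\in E)$. By \eqref{eq:perp} and the independence of the $K_i$, the linear relations among the forms $\dd z_e/z_e$, $e\ne e_0$, correspond exactly to the vectors in $S$. It follows that $\omega\in Z^E$ and
\begin{equation}\label{eq:trdeg}
\trdeg Z=|E|-2<d(r-1)=\trdeg\bK.
\end{equation}

\emph{Step 2.} Define
\[
\Lambda=\{\rho\in\bQ^E:\omega\cdot\rho=0\},\qquad M=\bZ^E\cap\Lambda^\perp,\qquad K'=\bC(x^m:m\in M),
\]
where $x^m=\prod_ex_e^{m_e}$. Note that $(1,\dots,1)\in\Lambda$ and $\omega\in M\otimes\bK$. We claim that $K$ is not algebraic over $K'$.

Let $\nu$ be a discrete valuation of $\bK$ which is trivial on $Z$. Apply Lemma~\ref{lem:initial} to $x^i$, with $w=\omega$ and $y=\xi|_{E_a}$. It shows that $\sum_{e\in E_a}\omega_e$ has residue zero. This sum lies in $Z$, so it is zero. Thus $(\nu(x^i_e))_e\in\Lambda$, and $\nu((x^i)^m)=0$ for every $m\in M$.

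An element of $\bK$ which is transcendental over $Z$ has non-zero value for some such $\nu$. Hence all the $(x^i)^m$ with $m\in M$ are algebraic over $Z$. If $K$ were algebraic over $K'$, then $\bK$ would be algebraic over $Z$, contrary to \eqref{eq:trdeg}. This proves the claim.

\emph{Step 3.} Choose a transcendence basis $s_1,\dots,s_j$ of $K$ over $K'$ from among the $x_e$, and put $K''=K'(s_2,\dots,s_j)$. Extend the $s_1$-adic valuation of $K''(s_1)$ to a discrete valuation $\nu$ of $K$, and use the notation of Lemma~\ref{lem:initial} for this valuation. Since $\rho_{e_0}=0$ and $\nu(s_1)>0$, we have $t\ge2$. So $F=E_1$ is a proper non-empty subset of $E$. We claim that $\xi|_F$ is a generic point of the projective space of $L_F$.

The field $K''$ has transcendence degree $r-2$ and embeds in $\kappa$. As $x_{e_0}=1$, it is generated by monomials $x^m$ with $\sum_em_e=0$ and $m\cdot\rho=0$, and these have residues $\xi^m$. In the lattice of all such exponents $m$, those with zero sum on every $E_a$ form a sublattice of corank $t-2$. Let $\tau_a$ be the transcendence degree of the field generated by the ratios $\xi_e/\xi_{e'}$ with $e,e'\in E_a$. By Lemma~\ref{lem:initial}(i) we have $\tau_a\le\dim L_a-1$, and so
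\[
r-2\le(t-2)+\sum_a\tau_a\le(t-2)+(r-t)=r-2.
\]
Therefore $\tau_1=\dim L_F-1$, as claimed.

\emph{Step 4.} Let
\[
A=\Bigl\{w\in M\otimes K':\sum_ew_e\,\dd x_e/x_e=0\Bigr\}.
\]
In terms of a basis of $M$, this is the space of linear relations among logarithmic differentials of elements of $K'$. Hence, by \eqref{eq:perp}, its span over any extension of $K$ consists of exactly those vectors in the span of $M$ which are orthogonal to $L/x$.

Let $K_i'\subseteq K_i$ and $A_i$ be the copies of $K'$ and $A$, and let $\bK'$ be the compositum of the $K_i'$. We have shown that $S$ is the intersection of the $\bK$-spans of the $A_i$. This intersection is defined over $\bK'$. So $\omega$ has coordinates in $\bK'$ and lies in the $\bK'$-span of each $A_i$.

Take algebraically independent copies $\kappa_1,\dots,\kappa_d$ of $\kappa$, containing copies $\xi^1,\dots,\xi^d$ of $\xi$. The residue maps $K_i'\to\kappa_i$ extend to an embedding of $\bK'$ in the compositum of the $\kappa_i$. The image $\bar\omega$ of $\omega$ has no zero coordinate. Applying Lemma~\ref{lem:initial}(ii) with $a=1$ to the vectors of $A_i$, we obtain
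\[
\bar\omega|_F\perp L_F/(\xi^i|_F),\qquad i=1,\dots,d.
\]
By Step 3 the $\xi^i|_F$ are, up to scalars, independent generic points of $L_F$. So $F$ is not $d$-free, which contradicts minimality.\qed

\subsection{Graphs}
For a graph $G$ let $C=\{(a_e)_{e\in E}:a\in\bC^V\}$.

\begin{corollary}\label{cor:graphic}
For generic $a^1,\dots,a^d\in C$ and every $F\subseteq E$, the projection of $C/a^1+\dots+C/a^d$ to $\bC^F$ has dimension at least $r_d(F)$.
\end{corollary}

\begin{proof}
Let $F$ be a non-empty $(d,2d-1)$-sparse set with $c$ connected components. For $L=C$ we have $r(F)=|V(F)|-c$. Adding the counts for the components gives
\[
|F|\le d(r(F)-c)+c\le d(r(F)-1)+1.
\]
By Proposition~\ref{prop:hadamard}, every $(d,2d-1)$-sparse set is $d$-free.
\end{proof}

\section{Rigidity from sparse decompositions}\label{sec:decomp}

We now shrink one or two columns of a matrix at a time. In the limit a single invariant depends on these columns, and its derivative has the form studied in Section~\ref{sec:hadamard}.

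\begin{lemma}\label{lem:triangular}
Let $g_1,\dots,g_s$ be polynomials on $Y=Y'\oplus Y''$, let $D_t$ $(t\ne0)$ be linear automorphisms of $Y$, and let $b\in\bZ$. Suppose that, coefficientwise as $t\to0$,
\[
g_j\circ D_t\to g_j'\quad(j<s),\qquad t^{-b}g_s\circ D_t\to g_s',
\]
where $g_1',\dots,g_{s-1}'$ depend only on the component in $Y'$. Suppose also that
\begin{enumerate}[(i)]
\item $E_1,\dots,E_{s-1}$ are independent for $(g_1',\dots,g_{s-1}')$, and
\item the partial derivative of $p\mapsto(g_s'(p_e))_{e\in E_s}$ along $(Y'')^V$ is surjective at some point.
\end{enumerate}
Then $E_1,\dots,E_s$ are independent for $(g_1,\dots,g_s)$.
\end{lemma}

\begin{proof}
Both hypotheses hold at a generic point. There the Jacobian matrix for $(g_1',\dots,g_s')$ is block triangular, and its diagonal blocks have independent rows. So its rows are independent, and they remain so for small $t\ne0$. Rescaling the polynomials and composing with $D_t$ do not affect independence.
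\end{proof}

\subsection{Symmetric matrices}

\begin{proposition}\label{prop:sym}
Let $X=\cH_n(\bR)$. If $E_1,\dots,E_n$ are disjoint and $E_j$ is $(j,2j-1)$-sparse for each $j$, then they are independent for $(f_1,\dots,f_n)$.
\end{proposition}

\begin{proof}
We prove this for matrices of every size $m\ge0$ by induction, the case $m=0$ being empty. Let $Y'$ be the leading $(m-1)\times(m-1)$ block and $Y''$ the last row and column. Let $D_t$ multiply a matrix on both sides by $\diag(1,\dots,1,t)$. For $j<m$ the polynomial $f_j\circ D_t$ tends to the $j$th invariant of the leading block, while $t^{-2}\det\circ D_t=\det$. It remains to check hypothesis (ii) of Lemma~\ref{lem:triangular}.

If the leading block of $x$ is diagonal and invertible, then
\[
\det x=\Bigl(\prod_{i<m}x_{ii}\Bigr)\Bigl(x_{mm}-\sum_{i<m}\frac{x_{im}^2}{x_{ii}}\Bigr).
\]
Take generic $a^1,\dots,a^m\in\bC^V$. Let $p_v$ have leading block $\diag(a^1_v,\dots,a_v^{m-1})$ and last column $(a^m_v,\dots,a^m_v,0)$. If the last row and column of $p_v$ move with velocity $(y^1_v,\dots,y^m_v)$, then the derivative of $\det p_e$ is
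\[
\Bigl(\prod_{i\le m}a^i_e\Bigr)\Bigl(\frac{y^m_e}{a^m_e}-2\sum_{i<m}\frac{y^i_e}{a^i_e}\Bigr).
\]
Up to a rescaling of coordinates, the range of the partial derivative is therefore the projection of $C/a^1+\dots+C/a^m$ to $\bC^{E_m}$. This is all of $\bC^{E_m}$, by Corollary~\ref{cor:graphic}.
\end{proof}

\subsection{Square matrices}
Here the induction passes through rectangular matrices. We write $[y\,|\,u]$ for the matrix $y$ with the column $u$ appended.

\begin{lemma}\label{lem:det}
For each $m\ge1$ there are complex $m\times(m-1)$ matrices $y_v$, $v\in V$, such that the linear space
\[
N=\bigl\{(\det[y_e\,|\,u_e])_{e\in E}:u\in(\bC^m)^V\bigr\}
\]
satisfies $\dim N_F\ge r_m(F)$ for all $F\subseteq E$.
\end{lemma}

\begin{proof}
Take generic $a^1,\dots,a^m\in\bC^V$. Let $y_v$ consist of $\diag(a_v^1,\dots,a_v^{m-1})$ followed by the row $(-a^m_v,\dots,-a^m_v)$. Then
\[
\det[y_e\,|\,u_e]=\Bigl(\prod_{i\le m}a_e^i\Bigr)\sum_{i\le m}\frac{u^i_e}{a^i_e},
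\]
and Corollary~\ref{cor:graphic} applies.
\end{proof}

For a matrix of any shape let $\sigma_j$ denote the sum of the squares of its $j\times j$ minors. This is unchanged by transposition.

\begin{lemma}\label{lem:rect}
If $E_1,\dots,E_m$ are disjoint and $E_j$ is $(2j,4j-1)$-sparse for each $j$, then they are independent for $(\sigma_1,\dots,\sigma_m)$ on the space of complex $m\times(m+1)$ matrices.
\end{lemma}

\begin{proof}
Again the case $m=0$ is empty. Write a matrix as $[y\,|\,u\,|\,u']$, where $y$ has $m-1$ columns, and let $D_t$ multiply the last two columns by $t$. For $j<m$ we have $\sigma_j\circ D_t\to\sigma_j(y)$, and the induction hypothesis applies to $y^{\mathsf T}$. All but two of the maximal minors involve both $u$ and $u'$, so
\[
t^{-2}\sigma_m\circ D_t\to\det[y\,|\,u]^2+\det[y\,|\,u']^2=\det[y\,|\,u+iu']\,\det[y\,|\,u-iu'].
\]
Fix the $y_v$ as in Lemma~\ref{lem:det}. As the last two columns vary, the two factors on the right, evaluated on the edges, range independently over $N$. Thus hypothesis (ii) of Lemma~\ref{lem:triangular} holds if $E_m$ is $2$-free for $N$. Note that $N$ lies in no coordinate hyperplane, since $r_m(\{e\})=1$.

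Let $F\subseteq E_m$ be non-empty, and let $(F_i)$ be a partition attaining $r_m(F)$ in \eqref{eq:rank}. Since $E_m$ is $(2m,4m-1)$-sparse,
\[
2\dim N_F\ge\sum_i\bigl(2m(|V(F_i)|-2)+2\bigr)\ge\sum_i(|F_i|+1)\ge|F|+1.
\]
Proposition~\ref{prop:hadamard}, with $d=2$, completes the induction.
\end{proof}

\begin{proposition}\label{prop:square}
Let $X=\cM_n(\bR)$. If $E_1,\dots,E_n$ are disjoint and $E_j$ is $(d_j,2d_j-1)$-sparse for each $j$, then they are independent for $(f_1,\dots,f_n)$.
\end{proposition}

\begin{proof}
Write $x=[y\,|\,u]$ and let $D_t$ multiply the last column by $t$. Then $f_j\circ D_t\to\sigma_j(y)$ for $j<n$, and $t^{-1}\det\circ D_t=\det$. Hypothesis (i) of Lemma~\ref{lem:triangular} is Lemma~\ref{lem:rect} for $y^{\mathsf T}$. Hypothesis (ii) is Lemma~\ref{lem:det} with $m=n$, because $r_n(E_n)=|E_n|$.
\end{proof}

\subsection{The decomposition theorem}

\begin{theorem}\label{thm:main}
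Let $X\in\{\cH_n(\bR),\cM_n(\bR)\}$, $n\ge3$, carry a branched norm. Suppose that the edge set of $G$ is the disjoint union of sets $E_1,\dots,E_n$, where $E_j$ is $(d_j,2d_j-1)$-sparse. Then $G$ is independent. If each $(V,E_j)$ is $(d_j,2d_j-1)$-tight, then $G$ is minimally rigid.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:sym} and~\ref{prop:square} the graph is spectrally independent, so it is independent by Theorem~\ref{thm:universal}. In the tight case $|E|=k|V|-l$, and Lemma~\ref{lem:basic}(iii) applies.
\end{proof}

The hypothesis can be tested in polynomial time, by matroid partitioning \cite[Chapter 42]{schrijver} and the pebble game \cite{ls}.

\begin{corollary}\label{cor:typical}
The conclusions of Theorem~\ref{thm:main} hold, for all graphs at once, for a dense $G_\delta$ set of unitarily invariant norms.
\end{corollary}

\begin{proof}
With the topology of locally uniform convergence, the gauges form a locally compact metrisable space in which the polyhedral gauges are dense. Suppose that the rows of $G$ are independent at $p$ for some norm. For nearby norms, all support functionals at points near $p_e$ are near $\varphi_e$ \cite[Theorem 24.5]{rock}, and well-positioned placements are dense. So the norms for which $G$ is independent form an open set. For $G$ as in Theorem~\ref{thm:main} this set is dense. There are countably many graphs, and Baire's theorem applies.
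\end{proof}

\section{Applications to sparsity and connectivity}\label{sec:applications}

In this section $X$ carries a branched norm, or one of the norms in Corollary~\ref{cor:typical}. By the matroid union theorem \cite[Chapter 42]{schrijver}, the largest subset of $E$ which can be decomposed as in Theorem~\ref{thm:main} has size
\begin{equation}\label{eq:union}
\min_{F\subseteq E}\Bigl(|E\setminus F|+\sum_{j=1}^nr_{d_j}(F)\Bigr).
\end{equation}

\subsection{A near converse to the sparsity count}
Recall that $km-l=k(m-2)+n$.

\begin{theorem}\label{thm:count}
Suppose that $|E|\le k|V|-l$ and that
\[
|F|\le k|V(F)|-l-\lfloor n/2\rfloor
\]
for every non-empty $F\subseteq E$ with $V(F)\ne V$. Then $G$ is independent. If $|E|=k|V|-l$, then $G$ is minimally rigid.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:union}, it is enough to show that $|F|\le\sum_jr_{d_j}(F)$ for all non-empty $F\subseteq E$. Let $h=\max_jd_j$. Then $k/h$ equals $(n+1)/2$ or $n^2/(2n-2)$, so $k/h\ge\lceil n/2\rceil$. Comparing terms in \eqref{eq:rank} shows that
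\begin{equation}\label{eq:compare}
r_d(F)\ge\frac dh\,r_h(F)\qquad(d\le h).
\end{equation}
Let $(F_i)$ be a partition attaining $r_h(F)$. If no $F_i$ spans $V$, then
\[
|F|\le\sum_i\Bigl(k(|V(F_i)|-2)+\frac kh\Bigr)=\frac kh\,r_h(F)\le\sum_jr_{d_j}(F).
\]
Otherwise $r_h(F)>h(|V|-2)$. Since ranks are integers, \eqref{eq:compare} then gives $r_{d_j}(F)\ge d_j(|V|-2)+1$ for every $j$. Hence $\sum_jr_{d_j}(F)\ge k|V|-l\ge|F|$.
\end{proof}

\begin{example}\label{ex:triangle}
For $X=\cH_n(\bR)$ the term $\lfloor n/2\rfloor$ cannot be omitted. Take three $(k,l)$-tight graphs (these exist, for instance by the proof of Theorem~\ref{thm:ly}) and mark two vertices in each. Identify the marked vertices in pairs so that the three blocks form a triangle. A similar ring of four blocks appears in \cite{adt} for the $(3,4)$-count.

If an edge set $F$ meets one, two or three blocks, then $|F|-k|V(F)|$ is at most $-l$, $k-2l$ or $3k-3l$ respectively. Since $3k\le2l$ for $n\ge3$, the graph is $(k,l)$-sparse. It is tight when $n=3$.

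Suppose that it is independent for some unitarily invariant norm, and choose a placement in general position as in Lemma~\ref{lem:basic}. The flexes of each block are induced by $\mathcal T$. So if $v,w$ are the marked vertices of a block, the functional $z\mapsto\trace(z_v-z_w)$ vanishes on its flexes and lies in the span of its rows. The three functionals around the triangle are non-zero and add up to zero, a contradiction. In particular, the constant in Theorem~\ref{thm:count} is best possible for $\cH_3(\bR)$.
\end{example}

\subsection{Highly connected graphs}
The next lemma is a weighted form of the counting argument of Lov\'asz and Yemini \cite{ly}. That argument was extended to packings of Laman graphs and trees in \cite{cds}, and to single count matroids in \cite{gjk}. For $v\in U\subseteq V$ let $o_U(v)$ be the number of neighbours of $v$ outside $U$.

\begin{lemma}\label{lem:charge}
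Let $d\ge1$ and $0<w\le\frac23$, and let $G$ have minimum degree at least $2d/w$. Put
\[
\chi(U)=\frac12\sum_{v\in U}\min\{d,\ w\,o_U(v)\},
\]
and suppose that $\chi(U)\ge2d-1$ whenever $4\le|U|\le\frac12(|V|+1)$. Then for every $F\subseteq E$,
\[
r_d(F)+w|E\setminus F|\ge d|V|-(2d-1).
\]
\end{lemma}

\begin{proof}
Take a partition attaining $r_d(F)$, and let $U_1,\dots,U_t$ be the vertex sets of those parts which have at least four vertices. Two of these sets share at most one vertex, since otherwise merging the parts would lower the sum in \eqref{eq:rank}. So at most one of them has more than $\frac12(|V|+1)$ elements.

A part on two or three vertices contributes to \eqref{eq:rank} at least $w$ times its number of edges. Hence, if $E_0$ is the set of edges of $G$ lying inside no $U_i$,
\[
r_d(F)+w|E\setminus F|\ge d\sum_i|U_i|+w|E_0|-t(2d-1).
\]
Distribute $d\sum_i|U_i|+w|E_0|$ among the vertices, giving a vertex $d$ for each $U_i$ which contains it and $w/2$ for each incident edge of $E_0$. A vertex in no $U_i$ receives at least $d$. A vertex $v$ in exactly one set $U_i$ receives at least $d+\frac12w\,o_{U_i}(v)$. A vertex in $s\ge2$ sets receives at least $sd\ge d+\frac12sd$. Thus the right hand side above is at least
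\[
d|V|+\sum_i\bigl(\chi(U_i)-(2d-1)\bigr).
\]
At most one term of the sum is negative, and that term is at least $-(2d-1)$.
\end{proof}

Suppose that the lemma applies to pairs $(d_j,w_j)$, $1\le j\le n$, with $\sum_jw_j=1$. Adding its conclusions shows that \eqref{eq:union} is at least $k|V|-l$. Then $G$ has a spanning subgraph with $k|V|-l$ edges which is independent by Theorem~\ref{thm:main}, and $G$ is rigid by Lemma~\ref{lem:basic}.

\begin{theorem}\label{thm:ly}
Every $2l$-connected graph is rigid in $X$, and there is a $(2l-1)$-connected graph which is not. Thus the least connectivity which guarantees rigidity is $2n^2$ for $\cH_n(\bR)$ and $4n^2-2n$ for $\cM_n(\bR)$.
\end{theorem}

\begin{proof}
Let $G$ be $2l$-connected, let $d=d_j$, and take $w=w_j=(2d-1)/l$. These weights add up to $1$ and are at most $\frac23$. The minimum degree is at least $2l\ge2d/w$. Moreover,
\[
\chi(U)\ge(2d-1)\sum_{v\in U}\min\Bigl\{\frac14,\ \frac{o_U(v)}{2l}\Bigr\}.
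\]
If $4\le|U|\le2l$, then $o_U(v)\ge2l+1-|U|\ge2l/|U|$, so every term of the sum is at least $1/|U|$. If $2l<|U|<|V|$, then by connectivity at least $2l$ vertices of $U$ have a neighbour outside $U$. In both cases $\chi(U)\ge2d-1$. So $G$ is rigid, and by Lemma~\ref{lem:basic}(iii) the infinitesimal rigid motions of $X$ form a space of dimension $l$.

For sharpness we use the construction of \cite{ly}. Replace each of the $4l-2$ vertices of $K_{2l-1,2l-1}$ by a clique on $2l-1$ vertices, attaching one of its original edges to each new vertex. Deleting at most $2l-2$ vertices leaves every clique non-empty and destroys at most $2l-2$ original edges. As $K_{2l-1,2l-1}$ is $(2l-1)$-edge-connected, the new graph is $(2l-1)$-connected. By Lemma~\ref{lem:basic}(ii), at every well-positioned placement its rows have rank at most
\[
(4l-2)\bigl(k(2l-1)-l\bigr)+(2l-1)^2=k|V|-(2l-1).
\]
Its flexes therefore form a space of dimension greater than $l$.
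\end{proof}

A rigid regular graph on more than $2l$ vertices must have degree at least $2k$. A small amount of expansion makes this degree sufficient.

\begin{theorem}\label{thm:regular}
A $2k$-regular graph whose second smallest Laplacian eigenvalue is at least $10$ is rigid in $X$. In particular, for $n\ge4$ a random $2k$-regular graph is rigid with probability tending to $1$ as $|V|\to\infty$.
\end{theorem}

\begin{proof}
Take $w_j=d_j/k\le\frac12$. The degree hypothesis of Lemma~\ref{lem:charge} holds, and it is enough to show that
\[
\sum_{v\in U}\min\{k,o_U(v)\}\ge4k\qquad\text{whenever }4\le|U|\le\tfrac12(|V|+1).
\]
If $|U|\le2k-2$, this follows from $o_U(v)\ge2k+1-|U|$. Otherwise $|U|\ge2k-1$ and $|V|\ge4k-3\ge21$. The standard eigenvalue bound for cuts shows that the number of edges leaving $U$ is at least
\[
10\,\frac{|U|\,(|V|-|U|)}{|V|}\ge10\,(2k-1)\,\frac{10}{21}\ge8k,
\]
and $\min\{k,o_U(v)\}\ge\frac12o_U(v)$ for each $v$. This proves the first statement.

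By Friedman's theorem \cite{fried}, for each $\varepsilon>0$ the eigenvalue in question is at least $2k-2\sqrt{2k-1}-\varepsilon$ with probability tending to $1$. If $n\ge4$ then $k\ge10$, and $2k-2\sqrt{2k-1}>11$.
\end{proof}

It remains to close the gap in Theorem~\ref{thm:count}. We expect that the only obstruction beyond sparsity is the one caused by the trace in Example~\ref{ex:triangle}.

\begin{conjecture}
Let $n\ge3$ and let the norm be branched.
\begin{enumerate}[(i)]
\item A graph is minimally rigid in $\cM_n(\bR)$ if and only if it is $(k,l)$-tight.
\item A graph is minimally rigid in $\cH_n(\bR)$ if and only if it is the edge-disjoint union of a spanning tree and a spanning $(k-1,l-1)$-tight graph.
\end{enumerate}
\end{conjecture}

By Theorem~\ref{thm:universal} it would be enough to prove this for the trace norm.

\begin{thebibliography}{99}

\bibitem{adt} D. Antolini, S. Dewar and S. Tanigawa, \emph{Dilworth truncations and Hadamard products of linear spaces}, arXiv:2508.04798.

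\bibitem{bern} D. I. Bernstein, \emph{Generic symmetry-forced infinitesimal rigidity: translations and rotations}, SIAM J. Appl. Algebra Geom. 6 (2022); arXiv:2003.10529.

\bibitem{cds} J. Cheriyan, O. Durand de Gevigney and Z. Szigeti, \emph{Packing of rigid spanning subgraphs and spanning trees}, J. Combin. Theory Ser. B 105 (2014); arXiv:1201.3727.

\bibitem{cdfv} D. Cohen, G. Denham, M. Falk and A. Varchenko, \emph{Critical points and resonance of hyperplane arrangements}, Canad. J. Math. 63 (2011).

\bibitem{dewar} S. Dewar, \emph{Infinitesimal rigidity in normed planes}, SIAM J. Discrete Math. 34 (2020); arXiv:1812.06022.

\bibitem{dk} S. Dewar and D. Kitson, \emph{Rigid graphs in cylindrical normed spaces}, preprint, 2023.

\bibitem{dkn} S. Dewar, D. Kitson and A. Nixon, \emph{Which graphs are rigid in $\ell_p^d$?}, J. Global Optim. 83 (2022); arXiv:2007.15978.

\bibitem{dry} J. Draisma, J. Rau and C. H. Yuen, \emph{The dimension of an amoeba}, Bull. Lond. Math. Soc. 52 (2020).

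\bibitem{fried} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. 195 (2008).

\bibitem{gjk} D. Garamv\"olgyi, T. Jord\'an and C. Kir\'aly, \emph{Count and cofactor matroids of highly connected graphs}, J. Combin. Theory Ser. B 166 (2024); arXiv:2209.06204.

\bibitem{kl} D. Kitson and R. H. Levene, \emph{Graph rigidity for unitarily invariant matrix norms}, J. Math. Anal. Appl. 491 (2020); arXiv:1709.08967.

\bibitem{laman} G. Laman, \emph{On graphs and rigidity of plane skeletal structures}, J. Engrg. Math. 4 (1970).

\bibitem{ls} A. Lee and I. Streinu, \emph{Pebble game algorithms and sparse graphs}, Discrete Math. 308 (2008).

\bibitem{ly} L. Lov\'asz and Y. Yemini, \emph{On generic rigidity in the plane}, SIAM J. Algebraic Discrete Methods 3 (1982).

\bibitem{pg} H. Pollaczek-Geiringer, \emph{\"Uber die Gliederung ebener Fachwerke}, Z. Angew. Math. Mech. 7 (1927).

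\bibitem{rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{vil} S. Vill\'anyi, \emph{Every $d(d+1)$-connected graph is globally rigid in $\bR^d$}, J. Combin. Theory Ser. B 173 (2025).

\end{thebibliography}

\end{document}
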